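\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\area}[1]{\mathrm{area}(#1)}
\newcommand{\lw}[1]{\mathrm{lw}(#1)}
\newcommand{\interior}[1]{\mathrm{int}(#1)}
\newcommand{\conv}[1]{\mathrm{conv}(#1)}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\Flt}{\mathrm{Flt}}

\begin{document}

\title[Sharp area bounds for planar convex bodies]{Sharp area bounds for planar convex bodies of large lattice width}
\author{Claude}
\date{Autonomous unpublished manuscript}

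\begin{abstract}
For every sufficiently large real number $w$, we determine the maximum of $\area{K}-2k$ over planar convex bodies $K$ of lattice width $w$, where $k$ is the number of interior integral points of $K$, and we find all maximizers. We also prove explicit area bounds for every lattice width greater than $1$. As an application, we determine the flatness constants $\Flt(2,k)$ for all $k$ outside a set of density zero.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Minkowski and van der Corput \cite{vdC36}, an origin-symmetric planar convex body with $k$ interior integral points has area at most $2(k+1)$. Without symmetry this bound can fail, but only for bodies that are thin with respect to the lattice. For a convex body $K\subseteq\R^2$ we write throughout
\[
A:=\area{K},\qquad k:=|\interior{K}\cap\Z^2|,\qquad w:=\lw{K}.
\]
Here the \emph{lattice width} $\lw{K}$ is the minimum of $\max_K v-\min_K v$ over all non-zero integral linear forms $v$. Bohnert \cite[Theorem 1.1]{Boh23} proved for $w>5$ that
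\begin{equation}\label{Bohnert}
A\leq 2(k+1)-\floor{\max\left(\frac w2-3,0\right)}\cdot\floor{\frac w2-2}.
\end{equation}
This correction term grows like $w^2/4$. He also showed that a correction term valid for all bodies cannot grow faster than $3w^2/8$. Our aim is to find the best one,
\[
f(w):=\inf\{2(k+1)-\area{K} \mid \lw{K}=w\}.
\]

The extremal bodies come from the triangles
\begin{equation}\label{DefT}
T=\{(x,y)\mid x+y\leq N_1,\ y-2x\leq N_3,\ x-2y\leq N_5\},\qquad N_i\in\Z,
\end{equation}
of \emph{size} $n=N_1+N_3+N_5>0$. These are translates of $\frac n3Q$, where $Q$ has the vertices $(1,0),(0,1),(-1,-1)$. The least number of interior integral points of such a triangle of size $n$ is
\[
\kappa_n:=\floor{\frac{(n-1)(n-2)}{6}}.
\]
For $w\leq 2n/3$, let $T_w$ be the intersection of $T$ with the vertical strip of width $w$ centered at the centroid of $T$.

\begin{thm}\label{TheoremExact}
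There is a constant $w_\ast$ such that every convex body $K\subseteq\R^2$ with $w\geq w_\ast$ satisfies
\[
A\leq 2(k-\kappa_n)+\frac{nw}{2}-\frac38w^2,\qquad\text{where } n:=\ceil{\frac{3w}{2}}.
\]
Equality holds if and only if $K$ is affine unimodular equivalent to $T_w$ for a triangle \eqref{DefT} of size $n$ with $\kappa_n$ interior integral points. In particular, for every real $w\geq w_\ast$,
\[
f(w)=\frac38w(w-4)+\frac{(n-3)(2n-3w)}{6}+\begin{cases}2&\text{if } 3\mid n,\\ 8/3&\text{otherwise.}\end{cases}
\]
\end{thm}

So $f$ is almost constant between consecutive multiples of $2/3$ and jumps by about $w/2$ at each of them. Some threshold is necessary, since $\conv{(0,0),(11,0),(0,11)}$ violates the inequality. We do not compute $w_\ast$, and we do not determine $f$ below it. The next theorem is explicit and still has the best possible quadratic and linear terms.

\begin{thm}\label{TheoremExplicit}
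Every convex body $K\subseteq\R^2$ satisfies
\[
A\leq 2k-\frac38w(w-4)+\begin{cases}1/4&\text{if } w\geq20,\\ 21/2&\text{if } w\geq 2.\end{cases}
\]
For every even $w\geq 2$ there is a triangle with $A=2k-\frac38w(w-4)$.
\end{thm}

If $w$ is fixed and $k$ grows, then the coefficient of $k$ matters most. Its optimal value for $1<w\leq2$ is given in \cite[Theorem 1.2]{Boh23}. This is the case $m=1$ of the following result.

\begin{thm}\label{TheoremLinear}
Let $K\subseteq\R^2$ be a convex body with $w>1$, and let $m:=\ceil{w}-1$. Then
\[
A\leq\frac{w^2}{m(2w-m-1)}\,(k+m).
\]
For every real $w>1$ there are triangles of lattice width $w$ with $k\to\infty$ for which the difference of the two sides tends to $0$. For rational $w$, equality holds for infinitely many $k$.
\end{thm}

Our methods also apply to the \emph{flatness constant} $\Flt(2,k)$, the largest lattice width of a planar convex body with at most $k$ interior integral points. The exact values we are aware of are $\Flt(2,0)=1+2/\sqrt3$ by Hurkens \cite{Hur90}, $\Flt(2,1)=3$ by Averkov, Codenotti, Freyer and Huang \cite{ACFH26}, and $\Flt(2,2)=10/3$, which follows from work of Codenotti, Hall and Hofscheier \cite{CHH21}. In general, $\Flt(2,k)$ differs from $\sqrt{8k/3}$ by at most $1+2/\sqrt3$, see \cite[Section 2.1]{ACFH26}.

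\begin{thm}\label{TheoremFlat}
There is a constant $C$ such that for all $n\in\Z_{\geq1}$
\[
\Flt(2,k)=\frac{2n}{3}\qquad\text{whenever }\kappa_n\leq k\leq\kappa_{n+1}-C.
\]
Moreover, $\Flt(2,k)\leq1+\sqrt{(8k+4)/3}$ for all $k\geq57$.
\end{thm}

The first statement covers all but $O(\sqrt{N})$ of the integers $k\leq N$. The bound in the second statement equals $\Flt(2,k)$ for $k=0$ and $k=1$. We expect it to hold for all $k$, but do not prove this.

The coefficient $3/8$ goes back to Fejes T\'oth and Makai \cite{FM74}, who showed for every planar convex body that
\begin{equation}\label{FTM}
E:=A-\frac38w^2\geq0.
\end{equation}
This is the only result from the literature that we need. Together with the estimate $k\geq A(1-\Flt(2,0)/w)^2$ for $w\geq\Flt(2,0)$, recorded in \cite[Section 2.1]{ACFH26}, it already gives $f(w)\geq\frac38w^2-O(w)$. Lower bounds for $k$ in terms of the area and the successive minima were proved by Freyer and Lucas \cite{FL22} and by Wang and Xue \cite{WX26}. On the triangles \eqref{DefT}, all these estimates lose a term of order $w$. For sharp area bounds for rational polygons in terms of their denominator, see \cite{Boh23,BS24}.

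Section 2 proves Theorem \ref{TheoremLinear} by slicing in a lattice width direction, as in \cite{Boh23}. In Section 3 we slice in three directions at once and obtain an exact formula for $A-k$. Section 4 applies it to bodies of small area and ends with the proof of Theorem \ref{TheoremExplicit}. In Section 5 an averaging argument produces the rounding $\ceil{3w/2}$, and we prove Theorems \ref{TheoremFlat} and \ref{TheoremExact}.

\section{Area bounds for a fixed lattice width}

In this section we compare the integral of the slicing length with its values at integers. We do so after a monotone rearrangement, which is a form of the Blaschke shaking used for lattice point problems in \cite{FL22}. Write $z_+:=\max(z,0)$ and $S(c):=\sum_{j\geq1}(c-j)_+$, so that $2S(w)=m(2w-m-1)$ for $m=\ceil{w}-1$.

\begin{lemma}\label{ConcaveSum}
Let $g\colon[0,w]\to\R_{\geq0}$ be continuous, concave and non-increasing. Then
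\[
\sum_{j=1}^m g(j)\geq\frac{2S(w)}{w^2}\int_0^w g.
\]
\end{lemma}
\begin{proof}
The function $g$ is a uniform limit of non-negative combinations of the constant $1$ and the functions $(w-x)-(c-x)_+$ with $0\leq c\leq w$. For the constant, the claim is $w\leq m+1$. For the other functions, the sum is $S(w)-S(c)$ and the integral is $(w^2-c^2)/2$. So it suffices that $S(c)/c^2$ is non-decreasing. On $[j,j+1]$ it equals $j(2c-j-1)/(2c^2)$, with derivative $j(j+1-c)/c^3\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremLinear}]
We may assume that $K$ has width $w$ in the direction $x$. Let $l(x)$ be the length of its vertical slice at $x$. This function is concave, and so is its non-increasing rearrangement $g$ on $[0,w]$. For $1\leq j\leq m$ and $0\leq z<g(j)$, the interval $\{l>z\}$ is longer than $j$, so its interior contains at least $j$ integers. Hence the $j$-th longest slice on an integral vertical line meeting $\interior{K}$ has length at least $g(j)$. It contains at least $g(j)-1$ interior integral points. Thus $k+m\geq\sum_{j=1}^mg(j)$, and Lemma \ref{ConcaveSum} gives the bound.

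For $s\in\Z_{\geq1}$, the triangle $\conv{(0,0),(w,0),(0,sw)}$ has lattice width $w$, area $sw^2/2$, and
\[
k+m=\sum_{j=1}^m\ceil{s(w-j)}=\frac{2S(w)}{w^2}A+m(\ceil{sw}-sw).
\]
The last term tends to $0$ along a suitable sequence $s\to\infty$. It vanishes infinitely often if $w$ is rational.
\end{proof}

\begin{coro}\label{SimpleLinear}
If $w>1$, then $k\geq(1-\frac1w)A-m>(1-\frac1w)A-w$.
\end{coro}
\begin{proof}
With $b:=w-m\in(0,1]$ we have $2S(w)=w(w-1)+b(1-b)$.
\end{proof}

With \eqref{FTM}, this gives $f(w)\geq\frac38w(w-2)-2\ceil{w}+4$ for $w\geq2$, which improves \eqref{Bohnert} for all $w\geq7$.

\section{A Pick-type formula for planar convex bodies}

In this section we compute $D(K)$, where
\[
D(X):=\area{X}-|\interior{X}\cap\Z^2|.
\]
We use the linear forms
\[
v_1:=x,\qquad v_2:=y,\qquad v_3:=y-x,\qquad v_{i+3}:=-v_i,
\]
with indices modulo $6$. They satisfy $v_i=v_{i-1}+v_{i+1}$, and each pair $(v_i,v_{i+1})$ is a system of lattice coordinates. Shifting the indices and exchanging $x$ with $y$ are therefore unimodular symmetries, and we often treat only one index. For odd $i$ we put $u_i:=v_i+v_{i+1}$, so that \eqref{DefT} reads $u_i\leq N_i$. Sums over $i$ always run over $i\in\{1,3,5\}$.

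\begin{defi}
For odd $i$, an \emph{$i$-center} is a point $c_i$ such that $v_i(c_i)$ and $v_{i+1}(c_i)$ lie in $\frac12+\Z$. Its \emph{wedge} is
\[
W_i:=\{v_i\geq v_i(c_i),\ v_{i+1}\geq v_{i+1}(c_i)\}.
\]
Centers $c_1,c_3,c_5$ are \emph{admissible} if the three integers $\mu_i:=v_i(c_i)-v_i(c_{i+2})$ are non-negative. We then write $I_i$ for the set of the $\mu_i$ integers between $v_i(c_{i+2})$ and $v_i(c_i)$.
\end{defi}

The function $g_i(s):=\max\{v_{i+1}(p)\mid p\in K,\ v_i(p)=s\}$ is concave. So if the centers lie in $K$, we have for $s\in I_i$
\begin{equation}\label{Gamma}
\gamma_i(s):=\ceil{g_i(s)}-\int_{s-1/2}^{s+1/2}g_i\ \geq\ \ceil{g_i(s)}-g_i(s)\ \geq\ 0.
\end{equation}

\begin{prop}\label{Pick}
For admissible centers $c_1,c_3,c_5\in\interior{K}$ we have
\[
A-k=\frac18+\sum_i\left(\frac{u_i(c_i)}{2}+D(K\cap W_i)-\sum_{s\in I_i}\gamma_i(s)\right).
\]
\end{prop}
\begin{proof}
We first show that both sides change by the same amount when $K$ is replaced by a convex body $K'\supseteq K$. Let $Z_i$ be the half-strip swept out by the segment $[c_i,c_{i+2}]$ when $v_i$ is kept constant and $v_{i+1}$ increases. By admissibility, each of the six rays bounding the wedges has a wedge on one side and a half-strip, possibly of width zero, on the other. Outside the triangle $\conv{c_1,c_3,c_5}\subseteq\interior{K}$ and off the rays, the number of these six sets containing a given point is therefore constant. It equals $1$, as we see far out in the direction $(1,1)$. The rays contain no integral points.

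Thus $\interior{K'}\setminus\interior{K}$ is divided among the wedges and the columns $Z_i\cap\{|v_i-s|\leq\frac12\}$, $s\in I_i$. If primes refer to $K'$, such a column contributes
\[
\int_{s-1/2}^{s+1/2}(g_i'-g_i)-\big(\ceil{g_i'(s)}-\ceil{g_i(s)}\big)=\gamma_i(s)-\gamma_i'(s)
\]
to $D(K')-D(K)$. This proves the claim, so we may assume that $K$ contains any given bounded set.

Put $a_{i+1}:=v_{i+1}(c_i)\in\frac12+\Z$ and enlarge $W_i$ to
\[
\widetilde W_i:=\{v_i\geq v_i(c_{i+2}),\ v_{i+1}\geq a_{i+1}\}=\{v_{i+1}\geq a_{i+1},\ v_{i+3}\leq a_{i+3}\}.
\]
This adds one column for each $s\in I_i$. The part of $K$ in this column has area $\int_{s-1/2}^{s+1/2} g_i-a_{i+1}$ and contains $\ceil{g_i(s)}-a_{i+1}-\frac12$ interior integral points. Hence
\[
D(K\cap\widetilde W_i)=D(K\cap W_i)+\frac{\mu_i}{2}-\sum_{s\in I_i}\gamma_i(s).
\]
The three sets $\widetilde W_i$ tile the plane together with the triangle on which $v_2-a_2$, $v_4-a_4$ and $v_6-a_6$ have the same sign. With $t:=|a_2+a_4+a_6|\in\frac12+\Z$, this triangle has area $t^2/2$ and contains $\binom{t+1/2}{2}=t^2/2-1/8$ integral points, so it contributes $1/8$. Finally $\sum_i\mu_i=\sum_iu_i(c_i)$, because $v_i-v_{i-2}=u_i$.
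\end{proof}

\section{Planar convex bodies of small area}

For bodies of large area, Corollary \ref{SimpleLinear} is good enough. In this section we treat $A<w^2/2$ by means of the points where $K$ touches a circumscribed hexagon. Contact points of this kind are also used in the proof of \eqref{FTM} in \cite{Sop23}.

For each index $i$, choose a \emph{contact point} $P_i\in K$ maximizing $v_i$. These points lie in counterclockwise order on the boundary of $K$, and some of them may coincide. Put
\[
d_i:=P_i-P_{i+3},\qquad w_i:=v_i(d_i)\geq w,\qquad t_i:=v_{i+1}(d_i)/w_i.
\]
Then $w_{i+3}=w_i$ and $t_{i+3}=t_i$. In the coordinates $(v_i,v_{i+1})$ we have $d_i=w_i(1,t_i)$ and $d_{i+1}=w_{i+1}(1-t_{i+1},1)$. These vectors are the diagonals of a quadrilateral in $K$, so
\begin{equation}\label{Det}
2A\geq\det(d_i,d_{i+1})=w_iw_{i+1}\big(1-t_i(1-t_{i+1})\big).
\end{equation}

\begin{defi}
An index $i$ is \emph{deep} if
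\[
v_i(P_{i-1})>v_i(P_{i+1})\quad\text{and}\quad v_{i+1}(P_{i+2})>v_{i+1}(P_i).
\]
The body $K$ with its contact points is in \emph{normal position} if $w_1=w$, all $t_i$ lie in $(0,1)$, and no even index is deep.
\end{defi}

\begin{lemma}\label{Normal}
If $A<w^2/2$, then $K$ can be brought into normal position by a unimodular transformation.
\end{lemma}
\begin{proof}
We arrange $w_1=w$, choose $P_1$ and $P_4$, shear so that $0\leq t_1<1$, and then choose the other contact points. By \eqref{Det}, all products $t_i(1-t_{i+1})$ are positive. This gives $t_1>0$, $t_2<1$ and $t_3>0$. From $(1-t_2)w_2=v_1(d_2)\leq w$ we get $t_2\geq0$, and hence $t_2>0$ and $t_3<1$.

Adjacent indices cannot both be deep. Suppose that two opposite indices, say $1$ and $4$, are deep. With $P_i=(x_i,y_i)$ this means
\[
x_6>x_2,\qquad y_3>y_1,\qquad x_3<x_5,\qquad y_6<y_4.
\]
Along the sides of the hexagon $\{v_i\leq\max_Kv_i\text{ for all } i\}$, slide $P_1$ down, $P_2$ to the left, $P_4$ up and $P_5$ to the right. The four inequalities persist. By the shoelace formula, they imply that the area of the convex polygon $P_1\dots P_6$ does not increase. Initially $y_1>y_4$, since $t_1>0$. If $y_1=y_4$ at some moment, then the polygon has height $w_2$ and a horizontal chord of length $w_1$, so its area is at least $w^2/2$. Otherwise the four points arrive at the ends of the two sides parallel to $(1,1)$, and $y_1>y_4$ says that the lattice lengths of these sides add up to more than $w_2$. Then the area is at least $w_2w_3/2$. Both cases contradict $A<w^2/2$.

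So all deep indices have the same parity. Replacing $K$ by $-K$ changes this parity.
\end{proof}

\begin{lemma}\label{HalfPlane}
Let $K$ be in normal position and $O:=(\min_Kx,\min_Ky)$. Then $\det(Y-O,d_3)\leq2A$ for all $Y\in K$.
\end{lemma}
\begin{proof}
Take $O$ as the origin, so that $P_4=(0,a)$ and $P_5=(b,0)$. The maximum of $\det(Y,d_3)$ is attained on the counterclockwise boundary arc from $P_6$ to $P_3$. For $Y$ on this arc, the pentagon $P_5P_6YP_3P_4$ gives
\[
2A\geq\det(Y,d_3)+by_6+ax_3-ab.
\]
All coordinates are non-negative. Since $4$ is not deep, we have $y_6\geq a$ or $x_3\geq b$, and the claim follows.
\end{proof}

For odd $i$, let
\[
B_i:=K\cap\{v_i\geq v_i(P_{i+1}),\ v_{i+1}\geq v_{i+1}(P_i)\}.
\]
Any centers $c_i\in B_i$ are admissible. Indeed, $v_i=v_{i+1}-v_{i+2}$ gives the middle inequality in
\[
v_i(c_i)\geq v_i(P_{i+1})\geq v_i(P_{i+2})\geq v_i(c_{i+2}).
\]
We describe $B_1$ in the \emph{corner coordinates} $\xi:=\max_Kx-x$ and $\eta:=\max_Ky-y$. Here $P_1=(0,a)$ and $P_2=(b,0)$ for some $a,b\geq0$, and $B_1=K\cap([0,b]\times[0,a])$. In normal position, the chord $P_2P_5$ lies in $\{\xi\geq b\}$ because $t_2<1$, and it meets the line $\eta=a$. So $(b,a)\in K$. Hence $B_1$ contains, with any point, all points of the rectangle whose coordinates are at least as large.

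\begin{prop}\label{SmallArea}
If $A\leq w^2/2-w$, then
\begin{align}
k&\geq\frac38w(w-2)-\frac18+\Big(1-\frac6w\Big)E,\label{kBound}\\
2k-A&\geq\frac38w(w-4)-\frac14+\Big(1-\frac{12}w\Big)E.\label{FBound}
\end{align}
\end{prop}
\begin{proof}
Both inequalities are equivalent to $A-k\leq\frac18+\frac{6A}{w}-\frac{3w}{2}$. Let $K$ be in normal position. The boundary arc from $P_1$ to $P_2$ contains a point $R_1$ with corner coordinates $(r,r)$. We have $R_1-O=(w_1-r,w_2-r)$ and $d_3=w_3(-t_3,1-t_3)$, so Lemma \ref{HalfPlane} gives
\[
r\geq(1-t_3)w_1+t_3w_2-\frac{2A}{w_3}\geq w-\frac{2A}{w_3}\geq2.
\]
Define $R_3$ and $R_5$ by shifting the indices. Since $u_1(R_1)=\max_Kv_1+\max_Kv_2-2r$, we get
\begin{equation}\label{Levels}
\sum_iu_i(R_i)\leq\sum_{j=1}^3\Big(w_j+\frac{4A}{w_j}-2w\Big)\leq\frac{12A}{w}-3w.
\end{equation}
The last step uses $w\leq w_j\leq4A/w$. This holds because \eqref{Det} for the indices $j-1$ and $j$ gives $2A\geq ww_j\max(t_j,1-t_j)$.

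By Proposition \ref{Pick}, \eqref{Gamma} and \eqref{Levels}, it now suffices to find a $1$-center $c_1\in\interior{B_1}$ with
\begin{equation}\label{WedgeBound}
u_1(c_1)+2D(K\cap W_1)\leq u_1(R_1).
\end{equation}
We work in corner coordinates. A supporting line at $R_1$ gives
\[
K\subseteq\{\alpha(\xi-r)+\beta(\eta-r)\geq0\}
\]
with $\alpha,\beta>0$, and by symmetry we may assume $\alpha\leq\beta$. Then $a>r$, and every point of $K$ with $\eta\leq r$ satisfies $\xi+\eta\geq2r$. In particular $b\geq2r$.

The $1$-centers form a translate of $\Z^2$, so one of their rows has a height $\eta_0\in(r-1,r]$. The open segment from $(b-\eta_0,\eta_0)$ to $(b,\eta_0)$ lies in the interior of the triangle $\conv{(r,r),(b,0),(b,a)}\subseteq B_1$. It has length $\eta_0>1$, so it contains a center. Among the centers in $\interior{B_1}$ with $\eta\leq r$, let $c_1$ minimize $\xi+\eta$. By minimality and the description of $B_1$ above, $K\cap W_1$ is contained in the unit square $c_1-[0,1]^2$. It is also contained in $\{\xi+\eta\geq2r\}$, so its area is at most $\rho^2/2$, where $\rho:=u_1(R_1)-u_1(c_1)\geq0$.

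The midpoint of the square is an integral point. If it lies in $\interior{K}$, then $D(K\cap W_1)\leq0$. Otherwise $K\cap W_1$ lies on one side of a line through the midpoint, and its area is at most $\min(1,\rho^2)/2\leq\rho/2$. In both cases \eqref{WedgeBound} holds.
\end{proof}

In the remaining case $A>w^2/2-w$, Corollary \ref{SimpleLinear} gives for $w\geq2$
\begin{equation}\label{LargeArea}
k\geq\frac{w^2}{2}-\frac{5w}{2}+1,\qquad 2k-A\geq\frac{w^2}{2}-4w+2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{TheoremExplicit}]
If $A>w^2/2-w$, then by \eqref{LargeArea}
\[
2k-A-\frac38w(w-4)\geq\frac{(w-10)^2}{8}-\frac{21}{2},
\]
and the right side is positive for $w\geq20$. Otherwise we use \eqref{FBound}, where $0\leq E\leq w(w-8)/8$. Its last term is non-negative for $w\geq12$, and it is at least $-(12-w)(w-8)/8\geq-1/2$ for $w<12$. For even $w$, the required example is a triangle \eqref{DefT} of size $n=3w/2$ with $\kappa_n=\frac38w(w-2)$ interior integral points, see Lemma \ref{Examples} below.
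\end{proof}

\section{Sharp bounds for large lattice width}

In this section $w$ is large, and all constants implied by $O(\cdot)$ are absolute. We put $n:=\ceil{3w/2}$, $\theta:=2n/3-w\in[0,2/3)$, $F(K):=2k-A$ and
\[
F_\ast(w):=2\kappa_n-\frac{n^2}{6}+\frac38\theta^2=2\kappa_n-\frac{nw}{2}+\frac38w^2.
\]
The inequality of Theorem \ref{TheoremExact} is $F(K)\geq F_\ast(w)$. For odd $i$ we will use the identities
\begin{equation}\label{UV}
3v_i=2u_i+u_{i-2},\qquad3v_{i+1}=2u_i+u_{i+2}.
\end{equation}
Given a triangle \eqref{DefT}, we write $X_i:=N_i-u_i$, so that $X_1+X_3+X_5$ is its size.

\subsection{The extremal bodies}

\begin{lemma}\label{Examples}
A triangle \eqref{DefT} of any size $n\geq1$ has area $n^2/6$, lattice width $2n/3$ and at least $\kappa_n$ interior integral points, with equality for suitable $N_i$. In the case of equality, if $w$ is large and $n=\ceil{3w/2}$, then $\lw{T_w}=w$ and $F(T_w)=F_\ast(w)$.
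\end{lemma}
\begin{proof}
The triangle $Q$ has area $3/2$, width $2$ in the directions $v_i$, and width at least $3$ in all other integral directions. Since $u_1-u_3=3x$, the interior integral points of $T$ correspond to the triples $(X_1,X_3,X_5)$ of positive integers with sum $n$ and $X_1-X_3\equiv N_1-N_3\pmod 3$. For a primitive third root of unity $\omega$, summing over all positive triples gives
\[
\sum\omega^{X_1-X_3}z^{X_1+X_3+X_5}=\frac{z^3}{1-z^3}.
\]
So the $\binom{n-1}{2}$ triples with sum $n$ are equally distributed among the three residues, except for one additional triple with residue $0$ if $3\mid n$. This proves the first statement.

We obtain $T_w$ by removing two tips of depth $\theta/2$. A tip of depth $h$ has area $3h^2/4$. By \eqref{UV}, interior integral points have depth at least $1$, so none is removed. Hence $F(T_w)=F_\ast(w)$. The width of $T_w$ is $w$ in the direction $v_1$, it is $2n/3-\theta/4\geq w$ in the directions $v_2$ and $v_3$, and it is at least $n-O(1)$ in all other integral directions.
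\end{proof}

\subsection{Bodies close to the bound}

We have $\kappa_n\leq\frac38w^2-\frac w4$ and $F_\ast(w)\leq\frac38w^2-w$. So we only need to study bodies with
\begin{equation}\label{Hyp}
k\leq\frac38w^2-\frac w4\qquad\text{or}\qquad F(K)\leq\frac38w^2-w.
\end{equation}
For large $w$, \eqref{LargeArea} and Proposition \ref{SmallArea} show that such a body has $E\leq w$. We assume that it is in normal position. For odd $i$ and $s\in[0,1]$, define
\begin{align*}
\ell_i(s)&:=(1-s)u_i(P_i)+su_i(P_{i+1}),\\
\varphi_i(s)&:=\max\{u_i(p)\mid p\in K,\ v_i(p)=(1-s)v_i(P_i)+sv_i(P_{i+1})\}.
\end{align*}
The concave function $\varphi_i\geq\ell_i$ describes the boundary arc from $P_i$ to $P_{i+1}$. Integrals without limits are taken over $[0,1]$, and we put
\[
e_i:=\int(\ceil{\varphi_i}-\varphi_i)\geq0.
\]

\begin{lemma}\label{Averaging}
We have $\sum_i\int\ceil{\varphi_i}\geq n$.
\end{lemma}
\begin{proof}
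From $u_i=2v_i-v_{i-1}=2v_{i+1}-v_{i+2}$ we get
\begin{equation}\label{Monotone}
u_i(P_{i-1})\leq u_i(P_i),\qquad u_i(P_{i+2})\leq u_i(P_{i+1}).
\end{equation}
Together with \eqref{UV}, this gives
\[
3w\leq3v_1(P_1)+3v_4(P_4)\leq2u_1(P_1)+2u_3(P_4)+u_5(P_5)+u_5(P_6).
\]
So the inequality $\sum_i\ell_i(s_i)\geq3w/2$ holds at $(s_1,s_3,s_5)=(0,1,\frac12)$. By shifting the indices, it also holds at $(\frac12,0,1)$ and $(1,\frac12,0)$, and hence on the triangle spanned by these three points. On this triangle, the integer $\sum_i\ceil{\varphi_i(s_i)}$ is therefore at least $n$.

Choose one of the three edges with probability $1/3$, and then a uniformly distributed point on it. Along the three edges, each coordinate $s_i$ runs through $[0,1]$, $[0,\frac12]$ and $[\frac12,1]$ in some order. So each $s_i$ is uniformly distributed on $[0,1]$, and the claim follows by taking expectations.
\end{proof}

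\begin{prop}\label{Profiles}
Let $K$ be in normal position and satisfy \eqref{Hyp}, with $w$ large. Then $P_{i+2}-P_{i+1}=O(1)$ and $\max\varphi_i-\min\varphi_i=O(1)$ for odd $i$. Moreover,
\begin{align}
k&\geq\kappa_n+\frac w2\Big(\sum_i\int\ceil{\varphi_i}-n\Big)-O(1),\label{kProfile}\\
F(K)&\geq F_\ast(w)+\frac w2\Big(\sum_i\int\ceil{\varphi_i}-n+\sum_ie_i\Big)-O(1).\label{FProfile}
\end{align}
\end{prop}
\begin{proof}
\emph{Step 1: the shape of $K$.} Since $E\leq w$, \eqref{Det} shows that the three numbers $\pi_j:=t_j(1-t_{j+1})$ are at least $\frac14-\frac2w$. Their product is $\prod_jt_j(1-t_j)\leq\frac1{64}$. Hence all $\pi_j$ and all $t_j(1-t_j)$ equal $\frac14+O(1/w)$. It follows that $t_j=\frac12+O(w^{-1/2})$, and then from the value of $\pi_j$ that $t_j-t_{j+1}=O(1/w)$. Now \eqref{Det} gives $w_j=w+O(1)$ and $\det(d_j,d_{j+1})=2A-O(w)$.

Apply Lemma \ref{HalfPlane} to $P_1=P_4+d_1$ and to $P_2=P_5+d_2$. As $\det(d_1,d_3)=\det(d_3,d_4)$, we obtain
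\[
t_3w_3\|P_4-O\|=O(w),\qquad(1-t_3)w_3\|P_5-O\|=O(w).
\]
Thus $P_5-P_4=O(1)$, and the same holds for $P_1-P_6$ and $P_3-P_2$. For odd $i$ we get $P_{i+1}-P_i=d_{i+1}-d_i+O(1)$, that is,
\[
v_i(P_i-P_{i+1})=t_1w+O(1),\qquad v_{i+1}(P_{i+1}-P_i)=(1-t_1)w+O(1).
\]
With $\delta:=1+|2t_1-1|w=O(\sqrt w)$, this yields
\[
|\ell_i(1)-\ell_i(0)|=\delta+O(1),\qquad\sum_iu_i(P_i)=\frac{3w}{2}+O(\delta).
\]
The part of $K$ outside the hexagon $P_1\dots P_6$ has area $O(w)$. It contains a triangle of area $\frac12v_i(P_i-P_{i+1})\max(\varphi_i-\ell_i)$. Hence $\varphi_i=\ell_i+O(1)$.

\emph{Step 2: counting.} Choose centers $c_i\in\interior{B_i}$ at distance $O(1)$ from $P_i$. Then $K\cap W_i$ has bounded diameter. The set $I_i$ contains all but $O(1)$ of the integers between $v_i(P_{i+1})$ and $v_i(P_i)$. At these integers, $\ceil{g_i}-g_i$ equals the corresponding value of $\ceil{\varphi_i}-\varphi_i$, a function of total variation $O(\delta)$. So \eqref{Gamma} gives $\sum_{s\in I_i}\gamma_i(s)\geq\frac w2e_i-O(\delta)$, and by Proposition \ref{Pick}
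\begin{equation}\label{Count}
k\geq A-\frac{3w}{4}+\frac w2\sum_ie_i-O(\delta).
\end{equation}

\emph{Step 3: $\delta$ is bounded.} Let $M:=\max\varphi_i$, and let $\Phi(z)$ be the length of $\{\varphi_i>z\}$. The function $\Phi$ is non-increasing, and it is concave for $z<M$. Thus $\Phi(N)\geq\int_{N-1/2}^{N+1/2}\Phi$ whenever $N+\frac12\leq M$. For an integer $N_0<\min\varphi_i$ we get
\[
\int\ceil{\varphi_i}-N_0=\sum_{N\geq N_0}\Phi(N)\geq\int_{N_0-1/2}^\infty\Phi-\Phi(M-1).
\]
The last integral equals $\int\varphi_i-N_0+\frac12$, and $\Phi(M-1)=O(1/\delta)$ by Step 1. So $e_i\geq\frac12-O(1/\delta)$. If $\delta$ exceeds a suitable constant, then $\sum_ie_i\geq\frac54$, and \eqref{Count} gives $k\geq A-\frac w8-O(\sqrt w)$. By \eqref{FTM}, this contradicts \eqref{Hyp}. Hence $\delta=O(1)$, and the $\varphi_i$ have bounded oscillation.

\emph{Step 4: the area.} Compare $K$ with the triangle given by $u_i\leq u_i(P_i)$ for odd $i$. It has area $\frac16(\sum_iu_i(P_i))^2$, where $\sum_iu_i(P_i)=n+O(1)$. Apart from regions of bounded diameter at the vertices, the two bodies differ by three strips of signed area $\frac w2\int(\varphi_i-u_i(P_i))+O(1)$. Therefore
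\[
A=\frac{n^2}{6}+\frac w2\Big(\sum_i\int\varphi_i-n\Big)+O(1).
\]
We insert this into \eqref{Count} and use $\kappa_n=\frac{n^2}{6}-\frac{3w}{4}+O(1)$. This gives \eqref{kProfile} and \eqref{FProfile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremFlat}]
By Lemma \ref{Averaging} and \eqref{kProfile}, there is a constant $C$ with $k>\kappa_{\ceil{3w/2}}-C$ for all bodies of large lattice width. After enlarging $C$, this holds for all bodies. So for any $n\geq1$, a body with $k\leq\kappa_{n+1}-C$ has $w\leq2n/3$. Lemma \ref{Examples} gives the matching lower bound for $k\geq\kappa_n$.

If $w\geq40/3$, then $w^2-14w+9\geq0$, and so both \eqref{kBound} and \eqref{LargeArea} imply $k\geq\frac38w(w-2)-\frac18$. This is equivalent to $w\leq1+\sqrt{(8k+4)/3}$. For $k\geq57$ the right side exceeds $40/3$, so smaller widths satisfy the bound as well.
\end{proof}

\subsection{The exact bound}

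It remains to remove the term $O(1)$ from \eqref{FProfile}.

\begin{proof}[Proof of Theorem \ref{TheoremExact}]
Consider a sequence of bodies $K$ in normal position with $w\to\infty$ and $F(K)\leq F_\ast(w)$. By Lemma \ref{Examples}, it suffices to show that along a subsequence they are of the form $T_w$ described in the theorem. We pass to subsequences freely.

\emph{Step 1: the triangle.} By \eqref{FProfile} and Lemma \ref{Averaging}, we have $e_i\to0$ and $\sum_i\int\ceil{\varphi_i}-n\to0$. After subtracting integers, the concave functions $\varphi_i$ are bounded, so we may assume that they converge locally uniformly on $(0,1)$. Each limit is concave and almost everywhere integral, hence constant. Thus there are integers $N_i$, depending on $K$ and with sum $n$, such that $\varphi_i-N_i\to0$ locally uniformly. Since $e_i\to0$, the length of $\{\varphi_i>N_i\}$ tends to $0$.

Let $T$ be the triangle \eqref{DefT} with these $N_i$. Each contact point is at distance $O(1)$ from a vertex of $T$. From the above and concavity we obtain:
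\begin{enumerate}
\item[(a)] The least $\varepsilon\geq0$ with $X_1,X_3,X_5\geq-\varepsilon$ on $K$ tends to $0$.
\item[(b)] At distance $o(w)$ from each end of the side $X_i=0$ of $T$, there is a point of $K$ with $X_i=o(1)$.
\item[(c)] The chord $\interior{K}\cap\{X_i=0\}$ has length $o(w)$.
\item[(d)] We have $(1-s)X_i(P_i)+sX_i(P_{i+1})\geq0$ for $\frac13\leq s\leq\frac23$.
\end{enumerate}
For (d), note that otherwise $\varphi_i\geq\ell_i>N_i$ on an interval of length $1/3$.

For each of the six indices $j$, put $h_j:=\max_Tv_j-\max_Kv_j$. By \eqref{UV}, for odd $i$,
\[
3h_i=(2X_i+X_{i-2})(P_i),\qquad3h_{i+1}=(2X_i+X_{i+2})(P_{i+1}).
\]
Moreover,
\begin{equation}\label{Depths}
h_j+h_{j+3}=\frac{2n}{3}-w_j\leq\theta<\frac23,\qquad h_1+h_4=\theta.
\end{equation}
In particular $-\varepsilon\leq h_j\leq\frac23+\varepsilon$.

\emph{Step 2: lost points.} Call an integral point of $\interior{T}\setminus\interior{K}$ \emph{lost}, and let $L$ be the number of lost points. We claim that if $L>0$ along the sequence, then
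\begin{equation}\label{Lost}
\area{T\setminus K}-2L\to\infty.
\end{equation}
By (b), every point with $X_1,X_3,X_5\geq1$ lies in $\interior{K}$, unless it is at distance $o(w)$ from a vertex of $T$. So we can treat the vertices separately. Consider the vertex $X_1=X_3=0$, use $(X_1,X_3)$ as coordinates, and let $(p,q)$ be a lost point near it. A separating line through this point gives
\[
K\subseteq\{\alpha X_1+\beta X_3\geq\tau\},\qquad\tau:=\alpha p+\beta q.
\]
Since $(p,n/2)$ and $(n/2,q)$ lie in $\interior{K}$, we have $\alpha,\beta>0$. We normalize $\alpha+\beta=1$, so that $\tau\geq\min(p,q)\geq1$. The line cuts off a triangle of area $\tau^2/(6\alpha\beta)$ from $T$, and by (b) this triangle has diameter $o(w)$.

By symmetry we assume $\alpha\leq\beta$. At $P_3$ we have $X_1+2X_3=3h_3\leq2+o(1)$ and $X_1,X_3\geq-\varepsilon$. Hence
\[
1\leq\tau\leq\max(2\alpha,\beta)+o(1)\leq1+o(1).
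\]
So every lost point near this vertex has $\min(p,q)=1$. Now take one with $p+q$ maximal. By the last display, we may assume that $\alpha\to\frac12$ or $\alpha\to0$.

Suppose that $\alpha\to\frac12$. We use $\alpha X_1+\beta X_3\geq1$ at $P_2$ and $P_3$, and \eqref{Monotone} at $P_5$ and $P_6$, to get
\begin{align*}
3h_2&\geq\frac1\beta+\Big(2-\frac\alpha\beta\Big)X_1(P_2),&3h_5&\geq2X_5(P_5)+X_3(P_4),\\
3h_3&\geq\frac1\alpha+\Big(2-\frac\beta\alpha\Big)X_3(P_3),&3h_6&\geq2X_5(P_6)+X_1(P_1).
\end{align*}
Add these four inequalities. For each $i$, the two terms containing $X_i$ have a non-negative sum by (d). So
\[
3(h_2+h_5+h_3+h_6)\geq\frac1\alpha+\frac1\beta\geq4,
\]
which contradicts \eqref{Depths}.

Thus $\alpha\to0$, and $\tau\to1$ forces $q=1$ and $\alpha p\to0$. There are at most $2p$ lost points near this vertex, whereas the triangle cut off has area at least $1/(6\alpha)$. Since $1/(6\alpha)-4p\to\infty$ and the triangles at different vertices are disjoint, \eqref{Lost} follows.

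\emph{Step 3: gained points.} Let $G$ be the number of integral points of $\interior{K}\setminus\interior{T}$. The chord in (c) has lattice length at most $G+1$. By (b) and (c), it is shorter than the chord of $K$ on $X_i=1$, so the parallel chords with $X_i<0$ are no longer than it. Hence $\area{K\setminus T}\leq3(G+1)\varepsilon$. Now
\[
F(K)=F(T)+\big(2G-\area{K\setminus T}\big)+\big(\area{T\setminus K}-2L\big).
\]
We have $F(K)\leq F_\ast(w)<2\kappa_n-\frac{n^2}{6}+\frac16$ and $F(T)\geq2\kappa_n-\frac{n^2}{6}$. With \eqref{Lost}, it follows that eventually $L=G=0$ and that $T$ has exactly $\kappa_n$ interior integral points. Consequently
\begin{equation}\label{Final}
\area{T\setminus K}\leq\frac38\theta^2+3\varepsilon.
\end{equation}

\emph{Step 4: the tips.} The set $T\setminus K$ contains the two tips $T\cap\{x>\max_Kx\}$ and $T\cap\{x<\min_Kx\}$. By \eqref{Depths}, their total area is
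\[
\frac34\big((h_1)_+^2+(h_4)_+^2\big)\geq\frac38\theta^2,
\]
with equality only if $h_1=h_4=\theta/2$.

Suppose that $\varepsilon>0$, say $\min_KX_i=-\varepsilon$. Since $G=0$, the chord of $K$ on $X_i=0$ has lattice length at most $1$. By concavity, the chord on $X_i=z\geq0$ has lattice length at most $1+z/\varepsilon$. The corresponding chord of $T$ has lattice length $(n-z)/3$, of which only $O(1)$ lies in the tips. So for $0\leq z\leq\varepsilon w/8$, a part of lattice length at least $w/8$ lies in $T\setminus K$ and outside the tips. This gives $\area{T\setminus K}\geq\frac38\theta^2+\varepsilon w^2/64$, which contradicts \eqref{Final}.

Hence $\varepsilon=0$ and $K\subseteq T$. By \eqref{Final}, we have $h_1=h_4=\theta/2$, and $K$ is $T$ without its two tips. That is, $K=T_w$.
\end{proof}

\begin{thebibliography}{ACFH26}

\bibitem[ACFH26]{ACFH26} G. Averkov, G. Codenotti, A. Freyer, K. Huang, \emph{Exact flatness constant for one-point convex bodies and the discrete isominwidth problem: the planar case}, arXiv:2604.27260 (2026).

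\bibitem[Boh23]{Boh23} M. Bohnert, \emph{Area bounds for planar convex bodies containing a fixed number of interior integral points}, arXiv:2305.11485 (2023).

\bibitem[BS24]{BS24} M. Bohnert, J. Springer, \emph{Generalizations of Scott's inequality and Pick's formula to rational polygons}, arXiv:2411.11187 (2024).

\bibitem[CHH21]{CHH21} G. Codenotti, T. Hall, J. Hofscheier, \emph{Generalised flatness constants: a framework applied in dimension 2}, preprint (2021).

\bibitem[FM74]{FM74} L. Fejes T\'oth, E. Makai Jr., \emph{On the thinnest non-separable lattice of convex plates}, Studia Sci. Math. Hungar. 9 (1974), 191--193.

\bibitem[FL22]{FL22} A. Freyer, E. Lucas, \emph{Interpolating between volume and lattice point enumerator with successive minima}, Monatsh. Math. 198 (2022), arXiv:2105.13090.

\bibitem[Hur90]{Hur90} C. A. J. Hurkens, \emph{Blowing up convex sets in the plane}, Linear Algebra Appl. 134 (1990), 121--128.

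\bibitem[Sop23]{Sop23} J. Soprunova, \emph{Bounds on area involving lattice size}, Electron. J. Combin. 30 (2023), no. 4, P4.45.

\bibitem[vdC36]{vdC36} J. G. van der Corput, \emph{Verallgemeinerung einer Mordellschen Beweismethode in der Geometrie der Zahlen II}, Acta Arith. 2 (1936), 145--146.

\bibitem[WX26]{WX26} J. Wang, F. Xue, \emph{Bounds for lattice points in terms of volume and successive minima}, arXiv:2610.41125 (2026).

\end{thebibliography}

\end{document}
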